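# Shear coordinates for the Teichmüller space of every hyperbolic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šarić and Whitney proved that shears are real-analytic coordinates on the Teichmüller space of a surface with a bounded ideal triangulation. We remove all hypotheses on the surface. Every hyperbolic Riemann surface, including the disc, has a maximal geodesic lamination whose shears give a real-analytic diffeomorphism from its Teichmüller space onto an explicit open convex subset of a Banach space. On a surface of bounded geometry, every maximal lamination works. We deduce that Fenchel–Nielsen coordinates for upper bounded pants decompositions are real-analytic.

## 1. Introduction

Let $X=\mathbb H/\Gamma$, where $\Gamma$ is any torsion-free Fuchsian group, possibly trivial or of the second kind. The Teichmüller space $T(X)$ consists of the quasisymmetric maps $h$ of $\hat{\mathbb R}$ with $h\Gamma h^{-1}\subset PSL_2(\mathbb R)$, modulo post-composition by $PSL_2(\mathbb R)$.

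### Previous results

* For closed $X$ and any maximal lamination, shears identify $T(X)$ real-analytically with an open convex cone (Thurston [Th], Bonahon [Bo]).
* For the disc and the Farey tessellation, Šarić [Š1] characterized the shears of quasisymmetric maps, answering a question of Penner [Pe]; see also [PŠ]. This set of shears is not convex (§8).
* For a pants decomposition with cuff lengths bounded above, Fenchel–Nielsen coordinates are a locally bi-Lipschitz homeomorphism onto $\ell^\infty$ [ALPSS]. Their analyticity is stated as open in [ŠW].
* The strongest result on shear coordinates in infinite type that I know is due to Šarić and Whitney [ŠW]. Suppose $X$ has a *bounded ideal triangulation*: all edges end at punctures, and the valences and shears are bounded. Then the shear map is a real-analytic diffeomorphism onto the space of bounded edge functions with zero sum at each puncture.

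The hypothesis of [ŠW] excludes surfaces without punctures, surfaces with arbitrarily short closed geodesics, and surfaces of unbounded injectivity radius. We treat all of these.

### Definitions

A *maximal lamination* is a $\Gamma$-invariant geodesic lamination $\lambda$ of $\mathbb H$ whose complementary regions, the *plaques*, are ideal triangles. Write $c_P$ for the centre of the plaque $P$. Call $\lambda$ **uniform** if:

* **(U1)** For some $R$, every embedded disc of radius $R$ in $X$ contains the projection of a centre.
* **(U2)** For some $\ell_0\in(0,1]$, the following holds for each primitive hyperbolic $\gamma\in\Gamma$ of translation length $\ell_\gamma\le\ell_0$. The axis of $\gamma$ is a leaf, and one of its endpoints $p_\gamma$ is an endpoint of further leaves on both sides of the axis.

We call such a $\gamma$ *short*, and replace it by its inverse if necessary so that $p_\gamma$ is attracting.

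Let $\mathcal P(P,Q)$ be the ordered set of plaques separating $P$ from $Q$. A geodesic from $P$ to $Q$ crosses two sides of each $S\in\mathcal P(P,Q)$. Put $\nu_S=1$ if their common vertex is on its left, and $\nu_S=-1$ otherwise.

A *cocycle* is a symmetric $\Gamma$-invariant function $\alpha$ on pairs of plaques, zero on the diagonal, with $\alpha(P,Q)=\alpha(P,S)+\alpha(S,Q)$ for $S\in\mathcal P(P,Q)$. A uniform lamination has a shear cocycle $\sigma_\lambda$ (§3), which for adjacent plaques is the usual shear. For $h\in T(X)$ put $\sigma_h(P,Q)=\sigma_{h\lambda}(hP,hQ)$.

For each short $\gamma$ choose *reference plaques* $P_\gamma^-,P_\gamma^+$ with vertex $p_\gamma$, to the left and right of the axis, such that
$$d(c_{P_\gamma^\pm},\gamma c_{P_\gamma^\pm})\quad\text{and}\quad|\sigma_\lambda(P_\gamma^-,P_\gamma^+)|\quad\text{are bounded independently of }\gamma .$$
Lemma 5 shows that these exist and that the choice is immaterial. Put $\ell_\gamma(\alpha)=\alpha(P_\gamma^+,\gamma P_\gamma^+)$. Let $\mathcal B$ be the Banach space of real cocycles with
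$$\|\alpha\|=\sup_{P\ne Q}\frac{|\alpha(P,Q)|}{d(c_P,c_Q)}+\sup_{\gamma\text{ short}}|\alpha(P_\gamma^-,P_\gamma^+)|<\infty .$$
Finally, set
$$A_\sigma(P,Q)=\sum_{S\in\mathcal P(P,Q)}\big|e^{\nu_S\sigma(P,S)}\big|,$$
and let $\mathcal C$ be the set of $\sigma\in\mathcal B$ satisfying:

* **(C1)** $\sup\{A_\sigma(P,Q):d(c_P,c_Q)\le L\}<\infty$ for every $L$.
* **(C2)** $\inf_{\gamma\text{ short}}\ell_\gamma(\sigma)/\ell_\gamma>0$.

The set $\mathcal C$ is convex because the exponential is convex. If the lengths of closed geodesics are bounded below, everything concerning short elements can be omitted.

### Results

**Theorem A.** *Every hyperbolic Riemann surface has a uniform maximal lamination.*

**Theorem B.** *For every uniform maximal lamination, $\mathcal C$ is open in $\mathcal B$, and $h\mapsto\sigma_h$ is a real-analytic diffeomorphism of $T(X)$ onto $\mathcal C$.*

If $X$ has bounded geometry, (U1) and (U2) are vacuous, so Theorem B applies to every maximal lamination. For the universal Teichmüller space, one may use the lift of any maximal lamination of a closed surface. The theorem of [ŠW] is a special case, in which $\mathcal C=\mathcal B$ (§8).

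**Corollary C.** *Suppose $X$ is a union of geodesic pairs of pants, possibly with cusps, with cuff lengths bounded above. Normalize the twists of $X$ by $0\le t_\gamma<\ell_\gamma$. Then*
$$h\mapsto\big(\log(\ell_\gamma(h)/\ell_\gamma),\ t_\gamma(h)-t_\gamma\big)_\gamma$$
*is a real-analytic diffeomorphism of $T(X)$ onto $\ell^\infty\times\ell^\infty$.*

Cocycles and their development by infinite products come from [Bo]. The product of parabolics in §3 is the slithering map of [BD]. The use of holomorphic motions to treat bending follows [KS, Š2, ŠW]. The main new steps are a porosity estimate replacing finiteness of the topology (Lemma 3), the determination of the image (§5), and the construction in §7.

Besides standard hyperbolic geometry and Ahlfors–Bers theory, we use two results.

**(DE)** [DE] Each $h\in T(X)$ has an equivariant bi-Lipschitz extension $\hat h:\mathbb H\to\mathbb H$. In the Bers embedding, $T(X)$ is the intersection of $T(\mathbb H)$ with a closed linear subspace.

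**(HM)** ([Mi], with Lieb's isomorphism theorem [EM].) Let $\phi_\alpha$ be a holomorphic motion of $\hat{\mathbb R}$ over a ball in a complex Banach space. Then each $\phi_\alpha$ extends quasiconformally to the sphere. The class in $T(\mathbb H)$ of the Beltrami coefficient of the extension, restricted to $\mathbb H$, is holomorphic in $\alpha$.

## 2. Geometry of uniform laminations

In §§2–6, $\lambda$ is uniform. Constants $c,C$, and those implicit in $\asymp$, may depend on $\lambda$, on the reference plaques, and on $h$ or $\sigma$ when one is fixed. Constants $c_L,C_L$ may also depend on $L$.

A point $x$ is *$\epsilon$-thin* if $d(x,\gamma x)<\epsilon$ for some $\gamma\ne1$, and *$\epsilon$-thick* otherwise. Distinct centres are at least $\log3$ apart, so centres are $(\log 3)$-thick.

Call $\gamma$ *special* if it is short or a primitive parabolic. In the parabolic case $p_\gamma$ is its fixed point and $\ell_\gamma=0$. In *standard coordinates*, $p_\gamma=\infty$ and $\gamma z=e^{\ell_\gamma}z$ or, after inverting $\gamma$ if necessary, $\gamma z=z+1$.

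We use three elementary facts.

*Displacement.* In the disc model, if $\gamma$ has fixed points $p,p'$ (equal if it is parabolic), then
$$\sinh\frac{d(y,\gamma y)}2=\sinh\frac{d(0,\gamma0)}2\cdot\frac{|y-p||y-p'|}{1-|y|^2}.\tag{1}$$
In standard coordinates the left side is $\sinh(\ell_\gamma/2)|y|/\operatorname{Im}y$ or $1/(2\operatorname{Im}y)$. In particular, it does not increase along geodesics heading to $p_\gamma$.

*Far sides.* In the disc, an ideal triangle $S$ has a *far side*, whose endpoints are within $C(1-|c_S|)$ of $c_S$ and at distance $\asymp1-|c_S|$ from each other. To find it, take two vertices whose directions at $c_S$ make angles at least $\pi/3$ with the direction of $0$.

*Medians.* Any three plaques have a *median* plaque $M$: those of the three that differ from $M$ lie behind different sides of $M$.

**Lemma 1.** *For each $L$ there is $\epsilon(L)\in(0,1/2)$ with the following property. If $x$ is $\epsilon(L)$-thin, then $d(x,\gamma x)<\epsilon(L)$ for a special $\gamma$, and every leaf meeting $B(x,L)$ ends at $p_\gamma$.*

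*Proof.* For $\epsilon(L)\le\ell_0$, the first assertion follows by passing to a primitive root.

Use standard coordinates. If $\gamma$ is short, there are vertical leaves on both sides of the axis. If $\gamma$ is parabolic, there is also a vertical leaf: otherwise all leaves would be semicircles of diameter at most $1$, and a plaque would contain a horoball.

A non-vertical leaf crosses none of the translates of these leaves. So its endpoints lie in an interval with ends $t,\gamma t$. Such an interval has visual length at most $Cd(x,\gamma x)$ from $x$. Hence the leaf misses $B(x,L)$ if $\epsilon(L)$ is small. ∎

**Lemma 2.** *Let $\epsilon,\eta>0$.*

*(a) Every $\epsilon$-thick point is within a distance $R(\epsilon)$ of a centre.*

*(b) If $x$ is $\epsilon$-thick, every arc of visual length $\eta$ from $x$ contains two vertices of a plaque $S$ with $d(x,c_S)\le C(\epsilon,\eta)$.*

*Proof.* (a) Suppose $x_n$ are $\epsilon$-thick points whose distances to the set of centres tend to infinity. Move $x_n$ to the origin and pass to geometric limits $\Gamma_\infty$ and $\lambda_\infty$. The group $\Gamma_\infty$ is discrete and torsion-free. A point of a plaque at distance $t$ from its centre is within $Ce^{-t}$ of $\lambda$. So $\lambda_\infty$ is a $\Gamma_\infty$-invariant foliation of $\mathbb H$ by geodesics.

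The leaves of such a foliation are linearly ordered by separation, and they shrink to a boundary point at each end of the order. Thus $\Gamma_\infty$ preserves a set of one or two points, and is trivial or cyclic. Its quotient contains an embedded disc of radius $R+1$. For large $n$, the surface $X$ therefore has an embedded disc of radius $R$ at bounded distance from the projection of $x_n$. This contradicts (U1).

(b) We may assume that $\epsilon$ is below the Margulis constant and that $x=0$ in the disc. Consider the points $(1-\delta)\xi$, with $\xi$ in the middle third of the arc. If all were $\epsilon$-thin, then by connectedness all would be thin for the same primitive $\gamma$. One of them is at distance at least $c\eta$ from both fixed points of $\gamma$, which contradicts (1) for small $\delta=\delta(\epsilon,\eta)$.

So one of these points is within $R(\epsilon)$ of a centre $c_S$. For small $\delta$, the far side of $S$ has both endpoints in the arc. ∎

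The proof also shows that the set $V$ of vertices of plaques is dense in $\hat{\mathbb R}$, and that every boundary point is a limit of centres.

**Lemma 3.** *There is $\kappa\in(0,1/2)$ such that, for every plaque $P$ and every $L$,*
$$\sum_{S\cap B(c_P,L)\ne\emptyset}e^{-(1-\kappa)d(c_P,c_S)}\le C_L.$$
*Moreover, the endpoints of the leaves of $\lambda$ form a null set.*

*Proof.* Put $c_P=0$ in the disc, and let $E$ be the set of endpoints of leaves meeting $\bar B(0,L)$. Let $I$ be an arc with midpoint $\xi$, whose length is small in terms of $L$. Put $y=(1-\delta|I|)\xi$, and let $I'$ be the concentric arc of length $\delta|I|$, where $\delta<1$ will be chosen below. Any leaf that meets $\bar B(0,L)$ and ends in $I'$ meets $B(y,L_1)$, for a universal $L_1$. Let $\epsilon=\epsilon(L_1)$.

Suppose $y$ is $\epsilon$-thick. Then some $c_S$ is within $R(\epsilon)$ of $y$. For $\delta$ small in terms of $R(\epsilon)$, the far side of $S$ cuts off a subarc of $I$ of length at least $c|I|$. Leaves ending in the interior of that subarc are trapped behind the side, so the interior misses $E$.

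Suppose $y$ is $\epsilon$-thin, with special element $\gamma$. If $E\cap I'\subset\{p_\gamma\}$, we again find a subarc of length $c|I|$ missing $E$. Otherwise, Lemma 1 gives a leaf running from $I'$ past $y$, through $\bar B(0,L)$, to $p_\gamma$. Displacement does not increase along it, so
$$\log3\le d(0,\gamma0)\le1+2L_1+2L.$$
At most $C_L$ elements $\gamma$ satisfy this, because the orbit of $0$ is $(\log 3)$-separated. Also $|y-p_\gamma|\ge c_L$. By (1), $y$ is then within $C_L|I|$ of the other fixed point of $\gamma$.

Now divide the circle into $m^n$ equal arcs, where $m\ge3$ is large and independent of $L$ and $P$. For $n\ge n_0(L)$, we have shown that all but $C_L$ of these arcs contain an arc of the next generation missing $E$. The number $k_n$ of arcs meeting $E$ therefore satisfies $k_{n+1}\le(m-1)k_n+C_L$, so $k_n\le C_L(m-1)^n$.

Define $\kappa$ by $m-1=m^{1-2\kappa}$. Then $E$ is null, and it is covered by $C_Le^{(1-2\kappa)t}$ arcs of length $e^{-t}$.

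If $S\ne P$ meets $B(0,L)$, one of its sides does, so an endpoint of its far side is in $E$. Thus $c_S$ is within Euclidean distance $Ce^{-d(0,c_S)}$ of $E$. Since centres are separated, at most $C_Le^{(1-2\kappa)t}$ such plaques have $d(0,c_S)\in[t,t+1]$. Summing over integers $t$ proves the estimate. ∎

## 3. The shear cocycle

Put
$$U_{1}(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad U_{-1}(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad D(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\quad J(z)=-\frac1z.$$
For $P\ne Q$, let $f_{P,Q}\in PSL_2(\mathbb R)$ map the triangle $(0,1,\infty)$ to $P$, and the imaginary axis to the side of $P$ facing $Q$. For $S\in\mathcal P(P,Q)$,
$$f_{S,Q}J=f_{S,P}U_{\nu_S}(1).\tag{2}$$
The parabolic $N_S=f_{S,P}U_{\nu_S}(1)f_{S,P}^{-1}$ takes the side of $S$ facing $P$ to the side facing $Q$.

Let $\Sigma_{PQ}$ be the composition of all the $N_S$, applied in order from $P$ to $Q$. Infinite ordered products are limits over finite subsets. We show below that $\Sigma_{PQ}$ exists and moves $P$ to a triangle adjacent to $Q$. The shear of this adjacent pair is $\sigma_\lambda(P,Q)$; that is,
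$$f_{Q,P}=\Sigma_{PQ}\,f_{P,Q}J\,D(\sigma_\lambda(P,Q)).\tag{3}$$

For any real or complex cocycle $\sigma$ with $A_\sigma(P,Q)<\infty$, define
$$M_\sigma(P,Q)=\Big(\prod_{S\in\mathcal P(P,Q)}U_{\nu_S}\big(e^{\nu_S\sigma(P,S)}\big)\Big)D(\sigma(P,Q)),$$
with the factors written from left to right in order from $P$ to $Q$.

We need a *telescoping principle*. Let $K\subset\mathbb R$ be compact and null, with extreme points $k_0<k_1$, and let $G:K\to SL_2(\mathbb R)$ be Lipschitz. Taking products over the gaps $(s,t)$ of $K$, in increasing and decreasing order respectively, we have
$$\prod G(s)^{-1}G(t)=G(k_0)^{-1}G(k_1),\qquad\prod G(t)G(s)^{-1}=G(k_1)G(k_0)^{-1}.$$
Indeed, a finite subproduct telescopes once we insert factors for the omitted intervals. Each inserted factor is $I+O(\text{length})$, and the total omitted length tends to zero.

Given $P\neq Q$, put the vertex of $Q$ opposite to $P$ at $\infty$. The leaves separating $P$ from $Q$ are then nested semicircles with endpoints $a<b$. We parametrize them by $\tau=\log(b-a)$, which ranges over a compact set $K\subset[\tau_P,\tau_Q]$. The gaps of $K$ correspond to the plaques $S\in\mathcal P(P,Q)$; call their lengths $\theta_S$. If $v_1<v_2<v_3$ are the vertices of $P$, put $\beta=\log\frac{v_2-v_1}{v_3-v_2}$.

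**Lemma 4.** *The set $K$ is null, and (3) defines a cocycle. It satisfies*
$$\sigma_\lambda(P,Q)=\beta-\sum_S\nu_S\theta_S,\qquad|\beta|+\sum_S\theta_S\le d(c_P,c_Q),\tag{4}$$
$$f_{Q,P}=f_{P,Q}J\,M_{\sigma_\lambda}(P,Q).\tag{5}$$
*If $\alpha$ is a complex cocycle with $|\alpha(P,S)|\le\kappa\,d(c_P,c_S)$ for all $P,S$, then*
$$A_{\sigma_\lambda+\alpha}(P,Q)\le C_L\quad\text{whenever }d(c_P,c_Q)\le L,\tag{6}$$
*and the series converges uniformly in $\alpha$.*

*Proof.* By Lemma 3, the monotone quantities $a$ and $b$ range over null sets. So the total increase of $b-a$ is the sum of its increases across gaps, and $K$ is null.

On $K$ define the Lipschitz functions
$$s(\tau)=-\beta+\sum_{S\text{ before }\tau}\nu_S\theta_S,\qquad G(\tau)=\begin{pmatrix}a&b\\1&1\end{pmatrix}\begin{pmatrix}e^{(s-\tau)/2}&0\\0&-e^{-(s+\tau)/2}\end{pmatrix}.$$
Then $\det G=1$, and $G$ sends $\infty,0,e^{-s}$ to $a,b,\infty$. Also $G(\tau_P)(-1)=v_2$, so $G(\tau_P)=f_{P,Q}J$.

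Across the gap $(\tau^-,\tau^+)$ of $S$, the first column of $G$ is unchanged if $\nu_S=1$, and the second is unchanged if $\nu_S=-1$. Hence $G(\tau^+)G(\tau^-)^{-1}=N_S$. Telescoping gives $\Sigma_{PQ}=G(\tau_Q)G(\tau_P)^{-1}$. So (3) holds with $\sigma_\lambda(P,Q)=-s(\tau_Q)$, which is the formula in (4).

Symmetry follows from $\Sigma_{QP}=\Sigma_{PQ}^{-1}$. Additivity follows from (2) and $\Sigma_{PQ}=\Sigma_{SQ}N_S\Sigma_{PS}$.

Equation (3) for the pair $P,S$ reads $f_{S,P}=G(\tau^-)D(\sigma_\lambda(P,S))$. Therefore $G(\tau^-)^{-1}G(\tau^+)=U_{\nu_S}(e^{\nu_S\sigma_\lambda(P,S)})$, and telescoping gives (5).

The centre $c_Q$ has height $\frac{\sqrt3}2e^{\tau_Q}$. The centre $c_P$ has height at most $\frac{\sqrt3}2\min(v_2-v_1,v_3-v_2)\le\frac{\sqrt3}2e^{\tau_P-|\beta|}$. This gives the inequality in (4).

Finally, let $d(c_P,c_Q)\le L$. By (4) and (5), the product of the unipotent factors in $M_{\sigma_\lambda}(P,Q)$ is bounded. Its factors have nonnegative entries and unit diagonal, so each factor and each partial product is bounded too. Hence $\nu_S\sigma_\lambda(P,S)\le C_L$, and (5) for the pair $P,S$ gives $d(c_P,c_S)\le|\sigma_\lambda(P,S)|+C_L$. Together these give
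$$e^{\nu_S\sigma_\lambda(P,S)}\le C_Le^{-d(c_P,c_S)}.$$
Now (6) follows from Lemma 3. ∎

### Fans

The *fan* of a special $\gamma$ is the set of plaques with vertex $p_\gamma$. In standard coordinates, each plaque $S$ of the fan has a Euclidean width $w_S$. If $Q$ is to the right of $P$, then $\sigma_\lambda(P,Q)=\log(w_Q/w_P)$, since the $N_S$ are translations.

Any cocycle $\alpha$ has a *potential* $u$ on the fan, with $\alpha(P,Q)=u(Q)-u(P)$ for $Q$ to the right of $P$. By invariance, $u(\gamma S)-u(S)$ is independent of $S$. For short $\gamma$ it equals $\ell_\gamma(\alpha)$, and we use the same notation for parabolic $\gamma$. Since $d(c_P,\gamma^nc_P)/n\to\ell_\gamma$,
$$|\ell_\gamma(\alpha)|\le\|\alpha\|_1\,\ell_\gamma,\tag{7}$$
where $\|\alpha\|_1$ is the first supremum in the definition of the norm.

**Lemma 5.** *Reference plaques exist. Each parabolic fan likewise contains a plaque $P_\gamma^+$ with $d(c_{P_\gamma^+},\gamma c_{P_\gamma^+})\le C$. Changing the reference plaques gives an equivalent norm. So does omitting from the norm any set of short elements whose lengths are bounded below.*

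*Proof.* Let $t$ be the foot of a vertical leaf other than the axis. Put $W=|\gamma t-t|$ and $x=t+iW$. The vertical leaves at $t$ and $\gamma t$ both meet $B(x,1)$, and $d(x,\gamma x)>1/2$. By Lemma 1, $x$ is $\epsilon(1)$-thick, so it is at bounded distance from a centre.

For the plaques between these two leaves, Lemma 3 gives $\sum w_S=W$ and $\sum(w_S/W)^{1-\kappa}\le C$. Hence the widest has $w_S\asymp W$, and $\gamma$ moves its centre a bounded distance. For short $\gamma$, do this on both sides. Then translate one of the two plaques by a power of $\gamma$ so that their widths agree to within a factor $e^{\ell_\gamma}$.

Any other reference plaques have centres at bounded distance from those of $\gamma^nP_\gamma^-$ and $\gamma^mP_\gamma^+$, for some $n,m$ with $|n-m|\ell_\gamma\le C$. By (7), the value $\alpha(P_\gamma^-,P_\gamma^+)$ changes by at most $C\|\alpha\|_1$. If $\ell_\gamma$ is bounded below, then $d(c_{P_\gamma^-},c_{P_\gamma^+})$ is bounded, which gives the last assertion. ∎

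Write $a_\pm,b_\pm$ for the finite vertices of $P_\gamma^\pm$, labelled so that $b_\pm$ lies in the closed interval between $a_\pm$ and $\gamma a_\pm$. Then
$$w_{P_\gamma^\pm}\asymp|\gamma a_\pm-a_\pm|,\qquad\text{and}\quad a_+\asymp-a_-\ \text{ if $\gamma$ is short}.\tag{8}$$

## 4. Developing a cocycle

Let $\sigma$ be a real or complex cocycle with all $A_\sigma(P,Q)$ finite. Put $\varphi_{PP}=\mathrm{id}$ and
$$\varphi_{PQ}=f_{P,Q}J\,M_\sigma(P,Q)\,f_{Q,P}^{-1}.$$
By (5), all these maps are the identity when $\sigma=\sigma_\lambda$.

The relation $D(s)U_\nu(t)=U_\nu(e^{\nu s}t)D(s)$ and the additivity of $\sigma$ give, for $S\in\mathcal P(P,Q)$,
$$M_\sigma(P,Q)=M_\sigma(P,S)\,U_{\nu_S}(1)\,M_\sigma(S,Q),\qquad M_\sigma(Q,P)=M_\sigma(P,Q)^T.$$
By (2) and the identity $M^T=JM^{-1}J^{-1}$, these say that $\varphi_{PQ}=\varphi_{PS}\varphi_{SQ}$ and $\varphi_{QP}=\varphi_{PQ}^{-1}$. Passing through the median, we get $\varphi_{PQ}\varphi_{QR}=\varphi_{PR}$ for all triples.

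Fix a plaque $P_0$ and put $\varphi_P=\varphi_{P_0P}$. Invariance of $\sigma$ gives $\varphi_{\gamma P}\gamma=\rho(\gamma)\varphi_P$, where $\rho(\gamma)=\varphi_{\gamma P_0}\gamma$.

In a fan the product is triangular. Let $Q$ lie to the right of $P$, let $b$ be the right vertex of $P$, and let $a$ be the left vertex of $Q$. If $u$ is the potential of $\sigma-\sigma_\lambda$ with $u(P)=0$, then
$$\varphi_{PQ}(z)=b+\sum_{S\in\mathcal P(P,Q)}w_Se^{u(S)}+e^{u(Q)}(z-a).\tag{9}$$

**Lemma 6.** *For real $\sigma$, setting $h_\sigma=\varphi_P$ on the vertices of each plaque $P$ defines an injection $V\to\hat{\mathbb R}$. It preserves cyclic order and satisfies $h_\sigma\gamma=\rho(\gamma)h_\sigma$.*

*Proof.* The matrix $M_\sigma(P,Q)$ has nonnegative entries, so it maps $[0,\infty]$ into itself. It fixes $\infty$ exactly when no $\nu_S$ is $-1$, and fixes $0$ exactly when no $\nu_S$ is $1$. These conditions do not depend on $\sigma$.

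Comparing with $\sigma_\lambda$, we see that $\varphi_{PQ}$ fixes the common vertices of $P$ and $Q$. It sends the other vertices of $Q$ into the open arc behind the side of $P$ facing $Q$. Thus $h_\sigma$ is well defined, and it preserves the position of each point of $V$ relative to the three vertices of any plaque.

Given three points of $V$, take the median of three plaques having them as vertices. No two of the points lie in the same open arc determined by this median. So their images are distinct and have the same cyclic order. Equivariance was noted above. ∎

## 5. The image of the shear map

**Proposition 7.** *Let $h\in T(X)$. Then $h\lambda$ is uniform and $\sigma_h\in\mathcal C$. The bijection $P\mapsto hP$ identifies the spaces $\mathcal B$ of $\lambda$ and $h\lambda$, with equivalent norms.*

*Proof.* By (DE) and the Morse lemma, $d(\hat h(c_P),c_{hP})\le C$. Displacements and translation lengths change by bounded factors. This gives (U1) and (U2) for $h\lambda$, and also $d(c_{hP},c_{hQ})\asymp d(c_P,c_Q)$.

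Lemma 4 for $h\lambda$ now gives $\|\sigma_h\|_1<\infty$ and (C1). Condition (C2) holds because $\ell_\gamma(\sigma_h)$ is the translation length of $h\gamma h^{-1}$.

For short $\gamma$, normalize $h$ to fix $0$ and $\infty$, so that $h\gamma h^{-1}$ is a dilation. Then
$$e^{\sigma_h(P_\gamma^-,P_\gamma^+)}=\frac{h(b_+)-h(a_+)}{h(\gamma a_+)-h(a_+)}\cdot\frac{h(\gamma a_-)-h(a_-)}{h(b_-)-h(a_-)}\cdot\frac{h(a_+)-h(0)}{h(0)-h(a_-)}.\tag{10}$$
Each factor is either identically $1$ or, up to sign, a cross-ratio of the images of four distinct points, one of which is $\infty$. By (8), each factor is $\asymp1$ when $h=\mathrm{id}$. By quasisymmetry, the same holds for $h$.

So $\sigma_h\in\mathcal B$, and the $hP_\gamma^\pm$ are reference plaques for $h\lambda$. Lemma 5 gives the equivalence of norms. ∎

**Proposition 8.** *The map $h\mapsto\sigma_h$ is a bijection $T(X)\to\mathcal C$, with inverse $\sigma\mapsto h_\sigma$.*

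*Proof.* Equation (5) for $h\lambda$ shows that $h_{\sigma_h}=h$ on $V$, up to a Möbius map. Since $V$ is dense, the shear map is injective.

Let $\sigma\in\mathcal C$ and $h=h_\sigma$. We first prove:

$(*)$ *Suppose four arcs partition the circle, each of visual length $\pi/2$ from a point $x$. Then there is a point $x'$ such that the interior of each arc contains two points of $V$ whose $h$-images are at visual distance at least $c$ from $x'$.*

Fix a small $\epsilon\le\ell_0$.

*Thick case.* Suppose $x$ is $\epsilon$-thick. By Lemma 2(b), the $i$-th arc contains two vertices of a plaque $S_i$ whose centre is at bounded distance from $x$. By (C1) and $\|\sigma\|<\infty$, the matrices $M_\sigma(S_1,S_i)$ are bounded. So the centres of the triangles $\varphi_{S_i}S_i$ are at bounded distance from each other. Take $x'$ to be one of them.

*Thin case.* Suppose $d(x,\gamma x)<\epsilon$ with $\gamma$ special. Use standard coordinates and normalize $h(\infty)=\infty$. By (9), $\rho(\gamma)$ is affine with slope $e^{\ell'}$, where $\ell'=\ell_\gamma(\sigma)$. Let $O\subset V$ be the $\langle\gamma\rangle$-orbit of $a_+$, together with that of $a_-$ if $\gamma$ is short. We claim that $h|_O$ is the restriction of a uniformly quasisymmetric map $H$.

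If $\gamma$ is parabolic, then $\ell'=0$ by (7), and we can take $H$ affine.

If $\gamma$ is short, then $\ell'/\ell_\gamma\asymp1$ by (7) and (C2). Put the finite fixed point of $\rho(\gamma)$ at $0$. Monotonicity gives $h(a_-)<0<h(a_+)$, and on $O$ the map $h$ equals
$$H(t)=h(a_\pm)\,(t/a_\pm)^{\ell'/\ell_\gamma}\qquad(\pm t>0).$$
Let $w'_\pm$ be the widths of the images of $P_\gamma^\pm$. By (9) and (C1),
$$(e^{\ell'}-1)|h(a_\pm)|=w'_\pm\big(1+A_\sigma(P_\gamma^\pm,\gamma P_\gamma^\pm)\big)\asymp w'_\pm,\qquad\frac{w'_+}{w'_-}=e^{\sigma(P_\gamma^-,P_\gamma^+)}\asymp1.$$
So $h(a_+)\asymp-h(a_-)$. Together with (8), this proves the claim.

The gaps of $O$ have visual length at most $C\epsilon$ from $x$. For small $\epsilon$ we can therefore choose two points of $O$ in each arc, with all eight points at mutual visual distance at least $1/10$. Quasisymmetry of $H$ gives $(*)$.

*Quasisymmetry of $h$.* Normalize so that $\infty\in V$ and $h(\infty)=\infty$, and extend $h$ to an increasing function on $\mathbb R$. Applying $(*)$ to the arcs cut out by $t-s,t,t+s,\infty$ gives
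$$C^{-1}\le\frac{h(t+s)-h(t)}{h(t)-h(t-s)}\le C\qquad(t\in\mathbb R,\ s>0).$$
An increasing function with this property is continuous and unbounded in both directions. So $h$ is quasisymmetric. It is equivariant by continuity, and hence $h\in T(X)$.

*The shears of $h$.* Fix $P,Q$ and put $f=\varphi_Pf_{P,Q}J$. Let $\Pi$ be the product of the unipotent factors of $M_\sigma(P,Q)$, with partial products $\Pi_{<S}$ and $\Pi_{\le S}$. By construction $f_{hS,hP}=f\,\Pi_{<S}D(\sigma(P,S))$, so
$$N_{hS}=f\,\Pi_{\le S}\Pi_{<S}^{-1}f^{-1}.$$
The partial products are a Lipschitz function of the partial sums of $A_\sigma(P,Q)$, which form a compact null set. Telescoping gives $\Sigma_{hP,hQ}=f\Pi f^{-1}$. Since $f_{hQ,hP}=f\Pi D(\sigma(P,Q))$, equation (3) gives $\sigma_h(P,Q)=\sigma(P,Q)$. ∎

## 6. Analyticity

Change of base point is a biholomorphism of Teichmüller spaces and is compatible with the shear maps. By Propositions 7 and 8, it therefore suffices to prove openness and analyticity at $h=\mathrm{id}$ and $\sigma=\sigma_\lambda$.

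### The shear map is analytic

Let $\mu$ range over the $\Gamma$-invariant Beltrami coefficients on $\mathbb C$, and let $w^\mu$ be the normalized solution of the Beltrami equation. For four distinct points of $\hat{\mathbb R}$, the cross-ratio $\chi(\mu)$ of their images is holomorphic in $\mu$ and omits $0$ and $1$. Let $z(\mu)=\log(\pm\chi(\mu))$, with the sign and branch chosen so that $z(0)$ is real. There is $r>0$, independent of the four points, such that for $\|\mu\|_\infty<r$,
$$|z(\mu)|\le C(1+|z(0)|),\tag{11}$$
$$|z(\mu)|\le C|z(0)|^{1-\kappa}\quad\text{if }\chi(0)>0\text{ and }|z(0)|\le1.\tag{12}$$
Both follow from the Schwarz lemma. The hyperbolic density of $\mathbb C\setminus2\pi i\mathbb Z$ is at least $c/(1+|z|)$ everywhere, which gives (11). It is at least $c/(|z|\log(1/|z|))$ for $|z|\le1/2$, so $\log\log(1/|z|)$ varies by $O(r)$ there, which gives (12).

Fix $P,Q$. In (4), the numbers $-e^\beta$ and $e^{\theta_S}$ are cross-ratios of vertices. The same formula, with the vertices moved by $h$, computes $\sigma_h(P,Q)$.

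Cut $[\tau_P,\tau_Q]$ into at most $1+d(c_P,c_Q)$ intervals of length at most $1$. By (4) and (11), the term $\beta$ and the terms whose gaps contain a cut point extend holomorphically to $\|\mu\|_\infty<r$, with total size at most $Cd(c_P,c_Q)$.

Now consider the leaves with $\tau$ in one of these intervals, and let $x$ be the top of the smallest. All of them meet $B(x,2)$, and the plaques between them satisfy $\theta_S\le Ce^{-d(x,c_S)}$.

* If $x$ is $\epsilon(2)$-thick, Lemmas 2 and 3 give $\sum\theta_S^{1-\kappa}\le C$. By (12), this block of terms has a bounded holomorphic extension.
* Otherwise the leaves share an endpoint, so the signs $\nu_S$ agree. For every $h\in T(X)$, the block then telescopes to plus or minus the logarithm of a single cross-ratio. At $h=\mathrm{id}$ it has size at most $1$, so (11) gives a bounded holomorphic extension.

Thus the functions $\sigma_h(P,Q)/d(c_P,c_Q)$ extend from the symmetric coefficients $\mu$ to uniformly bounded holomorphic functions on $\|\mu\|_\infty<r$. By (10) and (11), so do the functions $\sigma_h(P_\gamma^-,P_\gamma^+)$.

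These coordinates embed $\mathcal B$ as a closed subspace of an $\ell^\infty$ space. A bounded map into $\ell^\infty$ with holomorphic coordinates is holomorphic, by the Cauchy estimates. Composing with the Ahlfors–Weill section, extended to the lower half-plane by reflection, shows that $h\mapsto\sigma_h$ is real-analytic near the identity.

### The inverse is analytic

Let $\sigma=\sigma_\lambda+\alpha$, where $\alpha$ is a complex cocycle with $\|\alpha\|<\kappa$. By (6), the maps $\varphi_{PQ}$ are defined and holomorphic in $\alpha$. If $\alpha$ is real, then (6) and (7) give $\sigma\in\mathcal C$. So $\mathcal C$ is open.

Fix $\epsilon\le\ell_0$ so small that, by the Margulis lemma, two $\epsilon$-thin points at distance at most $1$ have the same special element. Assign a plaque $P_x$ to each $x\in\mathbb H$ as follows.

* If $x$ is $\epsilon$-thick, take a plaque with nearest centre.
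* If $x$ is thin for a parabolic $\gamma$, take $\gamma^nP_\gamma^+$ with $|\gamma^na_+-\operatorname{Re}x|\le1$.
* If $x$ is thin for a short $\gamma$, take $\gamma^nP_\gamma^\pm$ with $\pm\operatorname{Re}x\ge0$ and $|\gamma^na_\pm|\le|x|<|\gamma^{n+1}a_\pm|$.

In the thin cases put $a_x=\gamma^na_\pm$. Then (8) and the displacement formula give
$$|a_x-x|\le C\operatorname{Im}x,\qquad w_{P_x}\asymp d(x,\gamma x)\operatorname{Im}x.\tag{13}$$

Regard $\mathbb H$ as a plane in $\mathbb H^3$.

**Claim.** *If $d(x,y)\le1$, then $\varphi_{P_xP_y}$ moves $x$ a bounded distance, uniformly in $x,y,\alpha$.*

Suppose one of the points is $\epsilon$-thick. Then the other is $c\epsilon$-thick. By Lemma 2 and (13), both centres are at bounded distance from $x$, and the claim follows from (6).

Suppose both are thin. By symmetry, assume that $P_y$ is to the right of $P_x$. Let $u$ be the potential of $\alpha$ with $u(P_x)=0$. In the parabolic case, $u$ vanishes on all translates of $P_x$, by (7). In the short case, (7) and the definition of the norm give
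$$|u(\gamma^nP_\gamma^{\pm})-u(\gamma^mP_\gamma^{\pm})|\le\tfrac12(1+|n-m|\ell_\gamma)$$
for all four choices of signs. Since $|x|\asymp|y|$ and $a_+\asymp-a_-$, it follows that $|u(P_y)|\le C$.

By (9) and (13), it remains to show that
$$\sum_{S\in\mathcal P(P_x,P_y)}w_S|e^{u(S)}|\le C\operatorname{Im}x.$$
Group the terms into periods. If $P'$ is a translate of $P_\gamma^\pm$, then by (6) the plaque $P'$ and the plaques between $P'$ and $\gamma P'$ contribute at most $Cw_{P'}|e^{u(P')}|$.

If $\gamma$ is parabolic, or if $P_x$ and $P_y$ are on the same side of the axis, then $u(P')$ is bounded for all relevant $P'$. Their widths add up to at most $C\operatorname{Im}x$.

Otherwise $a_x<0<a_y$, so $|a_x|,|a_y|\le C\operatorname{Im}x$ by (13). The relevant $P'$ are $\gamma^{-k}P_x$ and $\gamma^{-k}P_y$, and the total is at most
$$C\operatorname{Im}x\sum_{k\ge0}\ell_\gamma e^{-k\ell_\gamma}e^{k\ell_\gamma/2}\le C\operatorname{Im}x.$$
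This proves the claim.

Conjugate so that $x$ is the base point of $\mathbb H^3$. Then $\alpha\mapsto\varphi_{P_xP_y}$ is a bounded holomorphic map into $SL_2(\mathbb C)$, equal to $I$ at $0$. By the Schwarz lemma, it is within $C\|\alpha\|$ of $I$.

Define $F_\alpha(x)=\varphi_{P_x}(x)$, and let $x_n$ be points at unit spacing along a geodesic of $\mathbb H$. By the last estimate, the broken geodesic through the points $F_\alpha(x_n)$ has segments of length $1+O(\|\alpha\|)$ and exterior angles $O(\|\alpha\|)$. For $\|\alpha\|<r'$, with $r'$ small, such paths are uniform quasigeodesics [CEG, §4.2]. So $F_\alpha$ is a quasi-isometric embedding. It has an injective boundary map $\phi_\alpha:\hat{\mathbb R}\to\hat{\mathbb C}$, and $\phi_0=\mathrm{id}$.

Now take the $x_n$ on the ray from $x_0=c_{P_0}$ to a boundary point $\xi$. The broken geodesic from $F_\alpha(x_0)=x_0$ to $F_\alpha(x_n)$, continued by the ray to $\varphi_{P_{x_n}}(\xi)$, is a uniform quasigeodesic for the same reason. So $\varphi_{P_{x_n}}(\xi)\to\phi_\alpha(\xi)$ uniformly in $\alpha$. Hence $\phi_\alpha$ is a holomorphic motion.

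For real $\alpha$ we have $F_\alpha(c_P)=c_{h_\sigma P}$, which is at bounded distance from $\hat h_\sigma(c_P)$. Centres accumulate at every boundary point, so $\phi_\alpha=h_\sigma$. By (HM), the map $\sigma\mapsto h_\sigma$ is real-analytic near $\sigma_\lambda$ as a map into $T(\mathbb H)$. By (DE), it is real-analytic into $T(X)$. This proves Theorem B. ∎

## 7. Proof of Theorem A

We first place ideal triangles wherever the injectivity radius is large, using separatrices of a quadratic differential. We then complete them to a maximal lamination. The constants $s\ll r_1\ll r_2$ below are universal and are chosen in this order.

**Step 1: a stopping set.** Let $\mathcal G$ be a maximal family of disjoint simple closed geodesics of length at most $s$ that contains all those of length at most $1$. Orient each of them. Let $Z\subset\mathbb H$ be the union of their lifts and of the set of points moved at most $1$ by a nontrivial element of $\Gamma$.

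By the collar lemma, the components $K$ of $Z$ form a locally finite family of closed convex sets: geodesics, tubes and horoballs. Let $p_K$ be the forward endpoint of the axis of $K$, or its parabolic point. Call the backward endpoints of the lifts of $\mathcal G$ *forbidden*.

Every $s$-thin point $x$ is within a distance $C(s)$ of $Z$. Indeed, a shortest essential loop at $x$ is simple. If its class is parabolic or has length at most $1/2$, the assertion follows from the displacement formula. Otherwise $x$ is at bounded distance from a simple closed geodesic of length less than $s$, and this geodesic meets $\mathcal G$ by maximality.

Take $r_1>C(s)$ and put $W=\{x:d(x,Z)\ge r_1\}$, with $d(x,\emptyset)=\infty$. All points of $W$ are $s$-thick. So a maximal $\Gamma$-invariant $s$-separated subset $\mathcal N\subset W$ is $s$-dense in $W$.

**Step 2: a quadratic differential.** For $n\in\mathcal N$, equivariantly choose conformal maps $\mathbb D\to\mathbb H$ sending $0$ to $n$. Let $q_n$ be the push-forward of $z\,dz^2$. Its hyperbolic norm at $x$ is at most $Ce^{-2d(x,n)}$.

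So $q=\sum_nq_n$ is a $\Gamma$-invariant holomorphic quadratic differential of universally bounded norm. On $B(n,1)$ it differs from $q_n$ by $O(e^{-s/2})$. Fix $s$ large. Then $q$ has exactly one zero $o_n$ in $B(n,1)$, this zero is simple, and the supremum of the norm of $q$ on $B(n,1)$ is bounded below. After multiplying $q$ by a generic unimodular constant, no horizontal trajectory joins two zeros.

By a normal families argument, every path from a point $x\in W$ to $\partial B(x,1)$ has $|q|$-length at least a universal $c>0$. Also, $|q|$-geodesics in a simply connected domain minimize length [St, §16]. So if $\zeta$ is a unit-speed $|q|$-geodesic contained in $W$, then
$$c|t-t'|\le d(\zeta(t),\zeta(t'))\le C|t-t'|+1.$$
Such arcs are therefore quasigeodesics, with a Morse constant $m$ independent of $r_1$. We require $r_1>m+1$.

**Step 3: triangles.** For each $n$ with $d(n,Z)\ge r_2$, build three *legs* from $o_n$, equivariantly. Follow each horizontal separatrix until it first reaches distance $r_1$ from $Z$. If it never does, it is a quasigeodesic ray and forms the whole leg. Otherwise, continue along a shortest path to $Z$, arriving in a component $K$, and then along the geodesic ray in $K$ to $p_K$.

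No leg ends at a forbidden point. This is clear for the points $p_K$. A separatrix ending at a forbidden point would come within $m+1$ of $Z$.

Two truncated separatrices at $o_n$ together form a $|q|$-geodesic. So the hyperbolic geodesic joining their ends passes within $m$ of $o_n$. For large $r_2$, these ends are far from $o_n$, and the $r_1$-neighbourhood of each $K$ has arbitrarily small visual diameter from $o_n$. Hence the endpoints of the three legs are uniformly separated as seen from $o_n$. They span an ideal triangle $T_n$ whose centre is at bounded distance from $n$.

Legs from different zeros can meet only in $Z$. Their separatrices are disjoint, and shortest paths to $Z$ from distinct points at distance $r_1$ are disjoint outside $Z$. So two such legs that meet have the same endpoint.

If sides of $T_n$ and $T_{n'}$ crossed, they would have four distinct alternating endpoints, and the corresponding pairs of legs would meet. This is impossible. Likewise, a side of $T_n$ cannot cross a lift of $\mathcal G$, because a leg meeting that lift ends at one of its endpoints.

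**Step 4: completion.** Call a $\Gamma$-invariant family of pairwise non-crossing geodesics *good* if it contains the lifts of $\mathcal G$ and the sides of all $T_n$, and only lifts of $\mathcal G$ end at forbidden points. Step 3 provides a good family.

Normalize a lift of $\mathcal G$ to be the imaginary axis, with forbidden point $0$ and stabilizer generated by $z\mapsto e^\ell z$. In a good family,
$$\text{every non-vertical geodesic has endpoints }a,b\text{ with }e^{-\ell}\le b/a\le e^{\ell},\tag{14}$$
since otherwise it would cross the axis or its own translate. Hence the closure of a good family is good. By Zorn's lemma there is a maximal good family $\lambda$, and it is a lamination.

Suppose a complementary region $\Omega$ is not an ideal triangle, and let $\Gamma_\Omega$ be its stabilizer. If a forbidden point is an ideal point of $\Omega$, then there are no vertical leaves on that side of the corresponding axis. By (14), $\Omega$ then contains a one-sided neighbourhood of the axis, so $\Gamma_\Omega$ contains the stabilizer of the axis.

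We now find a geodesic in $\Omega$ that has no forbidden endpoint and does not cross its translates.

* If $\Gamma_\Omega$ is trivial, take a diagonal of $\Omega$.
* If $\Gamma_\Omega$ is cyclic, join a non-forbidden fixed point to an ideal point of $\Omega$ that is not fixed.
* Otherwise, $\Omega/\Gamma_\Omega$ contains the interior of the convex core of $\mathbb H/\Gamma_\Omega$. If this interior contains a simple closed geodesic, take a lift of it. If not, the core is a pair of pants. Take a lift of a simple geodesic joining two of its ends, spiralling in a permitted direction at each end that is not a cusp.

Adding the orbit of this geodesic contradicts maximality. So all complementary regions are ideal triangles, and the $T_n$ are among them.

Each lift of $\mathcal G$ has vertical leaves on both sides, since otherwise (14) would produce a plaque of infinite area. This gives (U2) with $\ell_0=1$.

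Finally, each point of $Z$ is moved at most $s$ by some nontrivial element. So if $x$ projects to the centre of an embedded disc of radius $R$, then $d(x,Z)\ge R-s/2$. For large $R$, there is $n\in\mathcal N$ within $s$ of $x$ with $d(n,Z)\ge r_2$, and the centre of $T_n$ lies in $B(x,R)$. This gives (U1). ∎

## 8. Consequences

### The theorem of Šarić and Whitney

Let $\lambda$ be a bounded ideal triangulation. In each fan, all widths are comparable to the period. So every point $x$ of a plaque $P$ is moved at most $Ce^{-d(x,c_P)}$ by some parabolic element. This has three consequences.

* The injectivity radius is bounded above, so (U1) holds.
* There are no very short closed geodesics, so (U2) holds. A point on one would be far from all centres, hence also very thin for a parabolic, contrary to the Margulis lemma.
* At most $C_L$ plaques meet $B(c_P,L)$. So (C1) holds on all of $\mathcal B$, and $\mathcal C=\mathcal B$.

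A cocycle is now a function on edges. If it is in $\mathcal B$, it is bounded, and by (7) it has zero sum at each puncture.

Conversely, let $\alpha$ be a bounded edge function with zero sums. Split the edges crossed by $[c_P,c_Q]$ into maximal runs with a common vertex. Each run contributes at most $C\|\alpha\|_\infty$. At each change of run, the segment crosses opposite sides of a quadrilateral formed by two adjacent plaques, so it passes at bounded distance from their centres. There are therefore $O(d(c_P,c_Q))$ runs, and $\|\alpha\|\le C\|\alpha\|_\infty$. So Theorem B contains the parametrization of [ŠW].

### Proof of Corollary C

Orient the cuffs. Let $\lambda$ consist of the cuffs and, in each pair of pants, the three geodesics joining distinct ends and spiralling forward at the cuffs. The injectivity radius is bounded above, and all sufficiently short closed geodesics are cuffs by the collar lemma. So $\lambda$ is uniform.

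For every cuff $\gamma$, short or not, choose plaques $P_\gamma^\pm$ as in Lemma 5. This is possible because a period on each side consists of two plaques. Define
$$\Lambda:\mathcal B\to\ell^\infty\times\ell^\infty,\qquad\Lambda(\alpha)=\big(\ell_\gamma(\alpha)/\ell_\gamma,\ \alpha(P_\gamma^-,P_\gamma^+)\big)_\gamma.$$
This map is linear and bounded.

It is also injective. The values of $\alpha$ on the two leaves at an end of a pair of pants add up to $\pm\ell_\gamma(\alpha)$, which is $0$ at a cusp. So the first coordinates determine $\alpha$ inside each pair of pants. The second coordinates then determine it across the cuffs.

Now work in standard coordinates for $h\gamma h^{-1}$, on one side of the axis. Let $l_1=\ell_\gamma(h),l_2,l_3$ be the boundary lengths of the pair of pants on that side. Let $w$ be the width of $hP_\gamma^\pm$, and let $a$ be its vertex nearer to $0$. Then
$$|a|(e^{l_1}-1)=w\big(1+e^{(\pm l_1\pm l_2\pm l_3)/2}\big).$$
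The point $a$ is an endpoint of a lift $(a,a')$ of another boundary component, say the second, with $a'=a$ for a cusp. The corresponding seam meets the axis at height $\sqrt{aa'}$. The right-angled hexagon formula gives
$$\Big(\frac{a'}{a}\Big)^{\pm1}=\frac{\cosh(l_3/2)+\cosh((l_1-l_2)/2)}{\cosh(l_3/2)+\cosh((l_1+l_2)/2)}.$$
All signs here are independent of $h$. Hence
$$\log\sqrt{aa'}=\log w-\log(e^{l_1}-1)+\psi(l_1,l_2,l_3),$$
where $\psi$ belongs to a finite list of real-analytic functions on $\mathbb R^3$.

Subtract the formulas for the two sides. The singular term $\log(e^{l_1}-1)$ cancels, and we obtain
$$\pm t_\gamma(h)=\sigma_h(P_\gamma^-,P_\gamma^+)+\psi_+-\psi_-+\tfrac12k_\gamma\ell_\gamma(h).$$
The integers $k_\gamma$ record the choice of seams and do not depend on $h$. Setting $h=\mathrm{id}$ shows that $k_\gamma\ell_\gamma$ is bounded.

The Fenchel–Nielsen map is therefore $h\mapsto\Psi(\Lambda(\sigma_h))$, where
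$$\Psi(x,y)=\big(\log x_\gamma,\ \pm y_\gamma+F_\gamma(x)\big)_\gamma.$$
The map $F:\ell^\infty\to\ell^\infty$ is real-analytic, because the cuff lengths are bounded and only finitely many functions $\psi$ occur. So $\Psi$ is a real-analytic diffeomorphism from $\{\inf x_\gamma>0\}\times\ell^\infty$ onto $\ell^\infty\times\ell^\infty$.

By [ALPSS], the Fenchel–Nielsen map is onto. Hence the image of $\Lambda$ contains an open set, and $\Lambda$ is an isomorphism of Banach spaces. Theorem B finishes the proof. ∎

### Condition (U1) cannot be dropped

Take $X=\mathbb H$ with the Farey tessellation, for which (U2) is vacuous. Put $w(k)=1$ for $k<0$. For $k\ge0$ with base-$4$ digits $k_j$, put $w(k)=\prod_j\omega_{k_j}$, where $(\omega_0,\dots,\omega_3)=(1,\frac32,\frac12,1)$.

Let $h$ fix $0$ and have slope $w(k)$ on $[k,k+1]$. The image of $[4^nk,4^n(k+1)]$ has length $4^nw(k)$, and $\frac13\le w(k+1)/w(k)\le3$. So $h$ is quasisymmetric.

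Halving all its shears gives the map $g$ with slopes $\sqrt{w(k)}$. This map satisfies
$$g(-4^n)=-4^n,\qquad g(4^n)=\big(2+\sqrt{3/2}+\sqrt{1/2}\big)^n=o(4^n),$$
so it is not quasisymmetric. Thus the Farey shears of $T(\mathbb H)$ do not form a convex set, and the conclusion of Theorem B fails for this lamination.
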